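# EXOTIC SPHERES OF CONSTANT WIDTH

Claude

*Autonomous unpublished manuscript*

A compact submanifold of Euclidean space has constant width, in the sense of Robertson, if each of its normal spaces meets it in exactly two points and is normal at both. Such a manifold is known to be homeomorphic to a sphere. It is shown that it need not be diffeomorphic to the standard one: centrally symmetric exotic spheres of constant width are constructed in every dimension $4k-1\ge 7$ other than $11$. A homotopy $7$-sphere is found to have such an embedding if and only if its order is odd. An application is given to the Morse perfection of exotic spheres.

**1. Introduction.** A smooth convex curve has constant width precisely when each of its normals is a double normal. In 1964, Robertson [13] used this property to extend the notion to arbitrary dimension and codimension. Let $V$ be a closed connected smooth submanifold of $\mathbf R^N$ of positive dimension, and let $\nu(p)$ be its affine normal space at $p$. Then $V$ is called *transnormal* if $\nu(q)=\nu(p)$ whenever $q\in V\cap\nu(p)$. If, moreover, each $\nu(p)$ meets $V$ in exactly two points, then $V$ is called *2-transnormal*, or of *constant width*. The general theory is developed in [13, 14] and surveyed in [15]. Curves are studied in [8, 17], and a construction by partial tubes is given in [2].

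On a manifold of constant width, the function
$$L_p(v)=\|v-p\|^2$$
has exactly two critical points for every $p\in V$. It follows from Reeb's theorem that $V$ is homeomorphic to a sphere, a conclusion which goes back to Robertson's papers. This leaves the question whether $V$ must be *diffeomorphic* to the standard sphere. To our knowledge, it has remained undecided.

There is some evidence for a positive answer. Hypersurfaces of constant width are convex. If almost all height functions on $V$ have only two critical points, then $V$ is a convex hypersurface of an affine subspace, by Chern and Lashof [4]. Weiss [18] proved that many exotic $m$-spheres carry no family of Morse functions with two critical points which depends oddly on a parameter in $S^m$. (The transnormal *functions* on exotic spheres studied by Qian and Tang [12] are an intrinsic notion and do not provide Euclidean embeddings.)

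In this paper, we show that the answer is negative, even for centrally symmetric submanifolds. We reduce the problem to finding a symmetric function of two points which has only two critical points in each variable. The main difficulty is to obtain symmetry without creating further critical points. Our examples are sums of the plumbing spheres of Milnor [11], and their identification uses a surgery computation that appears in Crowley [5]. Confining the exotic structure to a ball and interpolating to a standard model has a precedent in the work of Farrell and Jones [6] on negative curvature.

The results are stated in Section 2. Section 3 contains the geometric constructions, and the two theorems are proved in Sections 4 and 5, apart from an arithmetic verification, which is made in Section 6. Applications follow in Section 7.

All manifolds are smooth. We write $d$ for geodesic distance on the unit sphere $S^m$ and $d_v$ for the differential in the variable $v$. A *Reeb function* is a function with exactly two critical points, both nondegenerate. The group of oriented homotopy $m$-spheres is $\Theta_m$, and $bP_{m+1}$ is the subgroup of those which bound parallelizable manifolds. The order of a homotopy sphere means its order in $\Theta_m$. The Bernoulli numbers are indexed so that $B_1=1/6$, $B_2=1/30$, and so on.

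## 2. Main results.

2.1. *General setup.* Let $\Sigma$ be a closed connected manifold of positive dimension. We call an embedding of $\Sigma$ in Euclidean space *symmetric* if its image $V$ satisfies $V=-V$.

DEFINITION 2.1. A *width kernel* on $\Sigma$ consists of a smooth free involution $\delta$ and a smooth function $K:\Sigma\times\Sigma\to\mathbf R$ such that
$$K(p,v)=K(v,p)=-K(\delta p,v)$$
and such that, for every $p$, the function $K(p,\cdot)$ is a Reeb function with its maximum at $p$.

THEOREM 2.1. *The manifold $\Sigma$ has a symmetric embedding of constant width in some Euclidean space if and only if it carries a width kernel. The embedding can then be chosen to lie in the unit sphere.*

REMARK 2.1. The basic example is $K(p,v)=\langle p,v\rangle$ on $S^m$. In general, a width kernel is required neither to be positive semidefinite nor to have finite rank.

2.2. *Spheres bounding parallelizable manifolds.* Write $B_n/4n=c_n/d_n$ in lowest terms and put
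$$t_n=(2^{2n-1}-1)c_n.\tag{2.1}$$
For $k\ge2$, the group $bP_{4k}$ is cyclic and the odd part of its order is $t_k$ (see [9, 1]). Let $g_k$ be the greatest common divisor of $t_k$ and all the products
$$t_it_{k-i},\qquad k/3<i<2k/3.\tag{2.2}$$

THEOREM 2.2. *Let $k\ge2$.*

1. *Every homotopy sphere in the subgroup of $bP_{4k}$ of order $t_k/g_k$ has a symmetric embedding of constant width.*
2. *This subgroup is nontrivial for every $k\ne3$. Moreover, $g_k=1$ for $k\le18$, $k\neq3,5$.*

*In particular, there are exotic spheres of constant width in every dimension $4k-1\ge7$ other than $11$.*

COROLLARY 2.1. *If $g_k=1$, then an element of $bP_{4k}$ has a symmetric embedding of constant width if and only if its order is odd. In particular, exactly $7$ of the $28$ oriented homotopy $7$-spheres have such an embedding.*

REMARK 2.2. We obtain no bound on the codimension. We also leave open the case of dimension $11$, and the question whether elements of $bP_{4k}$ of even order can have embeddings of constant width which are not symmetric.

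**3. Geometry.** We first construct Reeb functions on certain homotopy spheres, indexed by the standard sphere, and then convert them into a width kernel.

DEFINITION 3.1. Fix $o\in S^m$ and $0<\varepsilon\le10^{-3}$, and let
$$R=\{v\in S^m\mid\varepsilon<d(o,v)<\pi-\varepsilon\}.$$
Let $\Sigma=M\cup R\cup\delta M$ be a closed connected manifold in which two copies $M$, $\delta M$ of a compact manifold replace the caps around $o$ and $-o$. Here $\delta$ is a free involution which equals the antipodal map on $R$. An *almost linear family* is a smooth function $(u,v)\mapsto F_u(v)$ on $S^m\times\Sigma$ such that $F_{-u}=-F_u=F_u\circ\delta$ and:

(F1) $F_u(v)=\langle u,v\rangle$ for $v\in R$;

(F2) each $F_u$ is a Reeb function with critical values $\pm1$;

(F3) for $v\in M$, the function $u\mapsto F_u(v)-\langle u,o\rangle$ and its gradient are bounded in norm by $10^{-3}$.

Call $\alpha\in\pi_a(SO(b+1))$ *admissible* if it becomes trivial in the space of continuous odd maps $S^b\to S^b$. Let $a,b\ge2$, and let $\alpha\in\pi_a(SO(b+1))$ and $\beta\in\pi_b(SO(a+1))$ be admissible. Denote by $W(\alpha,\beta)$ the plumbing of the corresponding disc bundles over $S^{a+1}$ and $S^{b+1}$. Their Euler classes vanish, so the boundary $\Theta(\alpha,\beta)$ is a homotopy sphere of dimension $a+b+1$ (see [11]).

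LEMMA 3.1. *Let $m$ be odd and let $\Theta$ be a connected sum of finitely many $m$-spheres $\Theta(\alpha,\beta)$ with $\alpha,\beta$ admissible. Then $\Theta\#\Theta$ carries an almost linear family.*

PROOF. A round $b$-sphere in $S^m$ has the form $S^m\cap(x_0+Y)$, where $\mathbf R^{m+1}=X\oplus Y$ is an orthogonal splitting, $\dim Y=b+1$ and $x_0\in X$, $\|x_0\|<1$. A small closed ball $\Delta\subset X$ around $x_0$ determines the tube
$$T=\{x+c(x)y\mid x\in\Delta,\ y\in Y,\ \|y\|=1\},\qquad c(x)=\sqrt{1-\|x\|^2}.$$
Let $\xi$ be a Euclidean vector bundle over $\Delta$, identified with the trivial bundle $Y$ near $\partial\Delta$, with relative class $\alpha$. To *twist* $T$ means to replace it by the unit sphere bundle of $\xi$.

Since $\alpha$ is admissible, there are maps $\sigma(x,\cdot):Y\to\xi_x$ which are odd, norm preserving and homogeneous of degree one, and which equal the identity for $x$ near $\partial\Delta$. We can take $\sigma(x,Q)$ smooth for $Q\ne0$. We choose $(\xi,\sigma)$ once on a model ball and transport it to $\Delta$ by a similarity. The Lipschitz constant of $\sigma(x,\cdot)$ then does not depend on the size or position of the tube.

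Let $\chi:\Delta\to[0,1]$ be smooth, zero near $\partial\Delta$ and equal to $1$ on a neighborhood of the complement of the collar on which $\sigma$ is the identity. Let $\kappa:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and zero on $[1,\infty)$. For $u=P+Q\in S^m$, with $P\in X$ and $Q\in Y$, define on the twisted tube
$$F_u(x,y)=\langle P,x\rangle+c(x)\bigl(1-\chi(x)\kappa(\|Q\|/\eta)\bigr)\langle\sigma(x,Q),y\rangle.\tag{3.1}$$
This is smooth in all variables, also at $Q=0$. It is odd in $u$ and agrees with $\langle u,\cdot\rangle$ near $\partial T$.

Suppose that $\|Q\|\ge\eta$. As in Milnor's construction [10], we first find the critical points on each fiber. They are $y=\pm\sigma(x,Q)/\|Q\|$ and are nondegenerate. Hence the critical points of $F_u$ correspond to those of the two functions
$$x\mapsto\langle P,x\rangle\pm c(x)\|Q\|.$$
These have definite Hessians, and their only possible critical points are $x=\pm P$, with values $\pm1$. Thus the twisted tube contains a nondegenerate maximum if $u\in T$, a nondegenerate minimum if $-u\in T$, and no other critical point.

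If $\|Q\|<\eta$, then $F_u=\langle P,x\rangle+O(\eta)$ in the $C^1$ norm on the twisted tube, and $\|P\|$ is close to $1$. For small $\eta$ there is no critical point, and also $\pm u\notin T$. In all cases, therefore, twisting preserves the number, the nondegeneracy and the values of the critical points.

If we twist along two orthogonal great spheres $S^b$ and $S^a$ by $\alpha$ and $\beta$, we obtain the boundary of the plumbing, that is, $\Theta(\alpha,\beta)$. Conformal dilations move these spheres, through pairs of disjoint round spheres, into an arbitrarily small cap. Thin tubes can be carried along, so the twisted manifold keeps its diffeomorphism type. We place one such pair for each summand of $\Theta$ in disjoint caps inside the open $\varepsilon$-cap around $o$, and call the resulting twisted closed cap $M$. We put a copy $\delta M$ at $-o$. Since the antipodal map preserves orientation, the resulting manifold is $\Theta\#\Theta$.

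Define $F_u$ by (3.1) on the tubes in $M$, by $F_u\circ\delta=-F_u$ on their copies, and by $\langle u,\cdot\rangle$ elsewhere. Then (F1) and (F2) hold. On the tubes in $M$ we have $\|x-o\|\le\varepsilon$ and $c(x)\le\varepsilon$. The factor multiplying $c(x)$ in (3.1) is bounded by $1$, and its $Q$-gradient is bounded by $\operatorname{Lip}\sigma(x,\cdot)+\max|\kappa'|$, independently of $\eta$ and $\varepsilon$. On the rest of $M$ we have $\|v-o\|\le\varepsilon$. Hence (F3) holds for small $\varepsilon$. □

For the rest of this section, let $F$ be an almost linear family. Put
$$r_u=\arccos F_u,\qquad\rho=r_o,\qquad U=\{\rho\le0.6\}.$$
The function $\arccos^2$ is smooth, with negative derivative, on $(-1,1]$. Thus $r_u^2$ is smooth on $\{r_u<\pi\}$, where its only critical point is a nondegenerate minimum $q(u)$. We have $\rho=d(o,\cdot)$ on $R$. By (F3), $\rho<0.05$ on $M$, and $r_u<\pi/2$ on $U$ whenever $d(o,u)\le0.6$.

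LEMMA 3.2. *There is a smooth family of diffeomorphisms $\Psi_u$, $d(o,u)\le0.6$, from $\{r_u<\pi\}$ onto the open ball of radius $\pi$ in $\mathbf R^m$, such that $\|\Psi_u\|=r_u$. It can be chosen so that the pullback $Z_u$ of the Euler field $\sum w_i\,\partial/\partial w_i$ equals the spherical gradient of $\frac12d(u,\cdot)^2$ on $\{0.1\le\rho\le0.6\}$.*

PROOF. Choose a Riemannian metric on $\Sigma$ which is round on $\{v\in R\mid0.02\le d(o,v)\le\pi-0.02\}$. The point $q(u)$ depends smoothly on $u$. Since $u$ ranges over a disc, we can choose normal coordinates $z$ at $q(u)$ smoothly in $u$. Taylor's formula gives
$$r_u^2(z)=\langle C_u(z)z,z\rangle,\qquad C_u(z)=\int_0^1(1-t)\operatorname{Hess}(r_u^2)(tz)\,dt.$$
For a small $\tau<0.01$, independent of $u$, the map $\psi_u(z)=C_u(z)^{1/2}z$ is a chart on $\{r_u<2\tau\}$ with $\|\psi_u\|=r_u$.

Let $Z_u$ be the Euler field of this chart on $\{r_u\le\tau\}$, the field $r_u\nabla r_u/\|\nabla r_u\|^2$ on $\{r_u\ge2\tau\}$, and a smooth convex combination of the two in between. Then $Z_ur_u=r_u$. If $\Phi_u^t$ is the flow of $Z_u$, the required diffeomorphism is $\Psi_u=e^t\psi_u\circ\Phi_u^{-t}$ for large $t$.

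If $d(o,u)\ge0.05$, then $q(u)=u$ and $C_u$ is the identity, so the two fields coincide. If $d(o,u)<0.05$, then $r_u>2\tau$ on $\{0.1\le\rho\le0.6\}$. This proves the last assertion. □

LEMMA 3.3. *A manifold which carries an almost linear family carries a width kernel.*

PROOF. Put $K_0(p,v)=F_p(v)$ if $p\in R$ and $K_0(p,v)=F_v(p)$ if $v\in R$. By (F1), these definitions agree on $R\times R$. The function $K_0$ is symmetric and odd in each variable, but is undefined when both points lie in $M\cup\delta M$. We will fill this gap by modifying $K_0$ on $U\times U$. Write $D=\frac12\arccos^2K_0$ on the part of $U\times U$ where $K_0$ is defined.

*A nonsymmetric extension.* Choose a smooth map $p\mapsto u(p)$ from $U$ to $S^m$ with $u(p)=o$ for $\rho(p)\le0.1$, with $u(p)=p$ for $\rho(p)\ge0.2$, and with $u(p)$ on the shortest arc from $o$ to $p$ otherwise. Let $\gamma:\mathbf R\to[0,1]$ be smooth, zero up to $0.3$ and equal to $1$ from $0.4$ on. On $U\times U$, define
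$$E_0(p,v)=\tfrac12\|\Psi_{u(p)}(v)-\Psi_{u(p)}(p)\|^2,\qquad E=\bigl(1-\gamma(\rho(v))\bigr)E_0+\gamma(\rho(v))D.$$
Note that $E_0=D$ if $\rho(p)\ge0.2$. Consequently, $E=E_0$ unless $\rho(v)>\rho(p)+0.1$, and
$$E(p,v)=E(v,p)=D(p,v)\qquad\text{if }\max(\rho(p),\rho(v))\ge0.4.\tag{3.2}$$
The function $E$ is positive off the diagonal. On the diagonal it vanishes, with positive definite Hessian in $v$.

Let $h=\rho^2=\|\Psi_o\|^2$. For $v\ne p$, we claim the following:

(a) if $\rho(v)\le\rho(p)$, then $d_vE(p,v)\neq0$;

(b) if $\rho(v)=\rho(p)$, then $d_vE(p,v)+t\,dh(v)\ne0$ for all $t\ge0$;

(c) if $\rho(v)\ge\max(\rho(p),0.4)$, then $D(p,\cdot)$ has positive derivative at $v$ along the geodesic from $o$.

Claim (a) holds because $\Psi_{u(p)}$ is a diffeomorphism.

For (b), put $u=u(p)$, $w=\Psi_u(v)$ and $w'=\Psi_u(p)$. If $u=o$, then $\|w\|=\|w'\|$. Otherwise $p,v\in R$ and
$$\|w\|=d(u,v)\ge\rho(v)-d(o,u)=d(u,p)=\|w'\|.$$
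Since $w\ne w'$, in both cases $Z_uE(p,\cdot)=\langle w-w',w\rangle>0$ at $v$. Also $Z_uh\ge0$ at $v$. Indeed, $Z_oh=2h$, and for $u\ne o$ the vector $Z_u$ is tangent to the geodesic from $u$, which leaves the convex cap $\{d(o,\cdot)\le\rho(v)\}$ at $v$. This proves (b).

For (c), we show that the corresponding derivative of $K_0$ is negative. If $p\in M$, it is at most $-\sin0.4+10^{-3}$ by (F3). If $p\in R$, and $\phi$ is the angle at $o$ between $p$ and $v$, it equals
$$-\sin\rho(v)\cos\rho(p)+\cos\rho(v)\sin\rho(p)\cos\phi,$$
which is negative because $\rho(v)\ge\rho(p)$ and $v\ne p$.

*Symmetrization.* For a large parameter $\lambda$, put
$$\omega=e^{\lambda h},\qquad s=\omega(p)+\omega(v),\qquad s_0=2e^{0.16\lambda}.$$
Let $\Omega$ be a smooth, concave, nondecreasing function with $\Omega(s)=s$ for $s\le s_0$ and with a constant value $\Omega_\infty$ for $s\ge2s_0$. Define
$$H(p,v)=\frac{\Omega(s)}{s}\bigl(\omega(p)E(p,v)+\omega(v)E(v,p)\bigr).$$
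This function is symmetric, and $H(p,\cdot)$ has a nondegenerate minimum at $p$. If $s>s_0$, then (3.2) applies and $H=\Omega(s)D$. In particular, for large $\lambda$,
$$H=\Omega_\infty D\qquad\text{if }\max(\rho(p),\rho(v))\ge0.5.\tag{3.3}$$
Both for $s\le s_0$ and for $s>s_0$, the covector $d_vH$ is a positive multiple of
$$\Lambda=\omega(p)\,d_vE(p,v)+\omega(v)\,d_vE(v,p)+\theta\lambda\,\omega(v)E(v,p)\,dh(v),\tag{3.4}$$
where $\theta=s\Omega'(s)/\Omega(s)\in[0,1]$, and $\theta=1$ if $s\le s_0$. We show that, for large $\lambda$, $\Lambda\ne0$ whenever $v\ne p$.

First consider pairs near the diagonal. Identify $U$ with a Euclidean ball by $\Psi_o$ and put $z=v-p$. As functions of $z$, both $E(p,v)$ and $E(v,p)$ have the same positive definite quadratic form as their second-order Taylor polynomial. Hence there is $\eta>0$, independent of $\lambda$ and $p$, such that both their $v$-derivatives in the direction $z$ are at least $E(v,p)$ for $0<\|z\|\le\eta$. Since $h$ is convex in these coordinates, with $x=\lambda(h(v)-h(p))$ we have
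$$\lambda\,\omega(v)\,dh(v)z\ge\omega(p)\,xe^x\ge-\omega(p)/e.$$
It follows that $\Lambda z\ge(1-1/e)\,\omega(p)E(v,p)>0$ for these pairs, for every $\lambda>0$.

Suppose now that $\Lambda$ vanishes at off-diagonal pairs $(p_n,v_n)$ for a sequence $\lambda_n\to\infty$. By compactness and the preceding estimate, we may assume that $(p_n,v_n)\to(p,v)$ with $p\ne v$. After passing to a subsequence, one of three cases occurs.

1. $\rho(v)<\rho(p)$. Dividing (3.4) by $\omega(p_n)$ and passing to the limit gives $d_vE(p,v)=0$, contrary to (a).
2. $\rho(v)\ge\rho(p)$ and $s>s_0$ for all $n$. Then $\rho(v)\ge0.4$. By (3.2) and (c), for large $n$ the first two terms of (3.4) are positive on the outward radial vector and the third is nonnegative. This is a contradiction.
3. $\rho(v)\ge\rho(p)$ and $\theta=1$ for all $n$. Dividing by $\omega(p_n)+\lambda_n\omega(v_n)$, we obtain along a subsequence
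$$(1-t)\,d_vE(p,v)+tE(v,p)\,dh(v)=0$$
for some $t\in[0,1]$, with $t=1$ if $\rho(v)>\rho(p)$. Since $p\neq v$, we have $\rho(v)>0$ and $E(v,p)\,dh(v)\ne0$. So $t<1$ and $\rho(v)=\rho(p)$, contrary to (b).

*The kernel.* Fix a sufficiently large $\lambda$. Let $\varphi$ be a smooth function on $[0,\infty)$ with $\varphi'<0$ and $\varphi(t)=\cos\sqrt{2t}$ for $t\le2$. Put $K=\varphi(H/\Omega_\infty)$ on $U\times U$, extend it to $(U\cup\delta U)^2$ by oddness in each variable, and put $K=K_0$ elsewhere. By (3.3), $K$ is smooth. It is also symmetric and odd.

On $(U\cup\delta U)^2$, the differential $d_vK$ vanishes only for $v=p$ and $v=\delta p$, and these are a nondegenerate maximum and minimum. For any other pair with $p\in R$, we have $K(p,\cdot)=F_p$ near $v$, and (F1) and (F2) apply. In the remaining case, $p\in M\cup\delta M$ and $0.6<d(o,v)<\pi-0.6$, so $\|d_vK\|\ge\sin0.6-10^{-3}>0$ by (F3). Thus $K$ is a width kernel. □

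## 4. Embedding: Proof of Theorem 2.1.

PROOF OF THEOREM 2.1. Let $V=-V$ have constant width, and let $\delta p$ be the second point of $V\cap\nu(p)$. The intersection is transversal, so $\delta$ is a smooth involution. Since $p-\delta p$ is normal at both ends, its length $w$ is constant. The only critical points of $L_p$ are $p$ and $\delta p$, so $w$ is the diameter of $V$. Symmetry gives $\|p\|\le w/2$ on $V$, and then $\|p-\delta p\|=w$ forces $\delta p=-p$ and $\|p\|=w/2$. Therefore $\langle p,\cdot\rangle$ has only the critical points $\pm p$, with Hessian $\mp$ the induced metric. So $\langle p,v\rangle$ is a width kernel.

Conversely, let $(\delta,K)$ be a width kernel. Embed $\Sigma$ in some $\mathbf R^n$ so that $\delta p=-p$. For this, take the usual embedding by bump functions, using charts disjoint from their images under $\delta$, and replace each coordinate $f$ by $f-f\circ\delta$. Extend $K$ to a compactly supported smooth function on $\mathbf R^n\times\mathbf R^n$ which is symmetric and odd in each variable.

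For $p,v\in\Sigma$, let $Y$ be the component of $v-p$ tangent to $\Sigma$ at $v$. The Hessian of $K(p,\cdot)|_\Sigma$ at $p$ is negative definite. Hence there is $r$ with $0<r<\min_\Sigma\|p\|$ such that
$$d_vK(p,v)\,Y<0\qquad\text{for }0<\|v-p\|\le r.\tag{4.1}$$

We first make the kernel positive semidefinite, by adding a compactly supported radial kernel of finite smoothness, a standard tool of approximation theory (see [19]). Let $\psi_0$ be the convolution square of a nonzero, nonnegative, smooth, radially nonincreasing function supported in the ball of radius $r/2$. Then $\psi_0$ is radially nonincreasing, $\hat\psi_0\ge0$ and $\hat\psi_0(0)>0$. The function
$$\psi(x)=\sum_{j\ge0}2^{-3j}\psi_0(2^jx)$$
is of class $C^2$, radially nonincreasing and supported in the ball of radius $r$. Keeping only a term with $2^j$ a large fixed multiple of $1+\|\xi\|$, up to a factor $2$, we see that $\hat\psi(\xi)\ge c(1+\|\xi\|)^{-n-3}$ with $c>0$. Since $\hat K$ decays rapidly, Fourier inversion and the Cauchy–Schwarz inequality give
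$$\Bigl|\iint K\,d\mu\,d\mu\Bigr|\le C\int|\hat\mu|^2\hat\psi\,d\xi=C'\iint\psi(x-y)\,d\mu(x)\,d\mu(y)$$
for every finitely supported signed measure $\mu$. Thus $\psi(x-y)+\frac\epsilon2K(x,y)$ is positive semidefinite for small $\epsilon>0$. Applying this to $\mu$ minus its reflection shows that
$$P(x,y)=\psi(x-y)-\psi(x+y)+\epsilon K(x,y)$$
is positive semidefinite too.

On $\Sigma\times\Sigma$, the function $P$ has all the properties of a width kernel, except that it is only $C^2$. Indeed, for $\|v-p\|\le r$ the second term vanishes, while the first has nonpositive derivative along $Y$ and negative semidefinite Hessian at $p$, so (4.1) applies. The region $\|v+p\|\le r$ is handled by oddness, and elsewhere $P=\epsilon K$. Both partial differentials of $P$ vanish on the diagonal, so $P(p,p)$ is a positive constant. We normalize it to be $1$.

Next we pass to finite rank. Convolve $P$ in each variable with an even mollifier $\phi$, and approximate the resulting integral by a Riemann sum over a finite set $A=-A$ of lattice points of mesh $\ell$. This gives kernels
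$$\ell^{2n}\sum_{a,b\in A}P(a,b)\phi(x-a)\phi(y-b)$$
which are odd in each variable and approximate $P$ in $C^2(\Sigma\times\Sigma)$. The matrix $(P(a,b))$ is positive semidefinite, so each of them has the form $\langle f(x),f(y)\rangle$ for a smooth map $f$ into a Euclidean space. Oddness of the kernel gives $\|f(x)+f(-x)\|^2=0$.

Put $g=f/\|f\|$ on $\Sigma$. Since $\|f\|^2$ is $C^2$-close to $1$, the kernel $\langle g(p),g(v)\rangle$ is still $C^2$-close to $P$. Being a Reeb function is a $C^2$-open condition and $\Sigma$ is compact. For a sufficiently good approximation, therefore, every $\langle g(p),g(\cdot)\rangle$ is a Reeb function. Its critical points must be $p$ and $-p$, where it takes the extreme values $\pm1$. Uniqueness of the maximum makes $g$ injective. The Hessian there is $-\|dg\|^2$, so $g$ is an embedding.

Finally, the affine normal space at $g(v)$ is the linear space $dg(T_v\Sigma)^\perp$, which is also the normal space at $g(-v)=-g(v)$. It contains $g(p)$ exactly when $v$ is critical for $\langle g(p),g(\cdot)\rangle$, that is, when $p=\pm v$. Hence $g(\Sigma)$ has constant width. □

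**5. Exotic structures: Proof of Theorem 2.2.** It remains to find admissible classes and to identify the spheres which they produce.

LEMMA 5.1. *Let $i,j\ge1$ and $i<2j$. There is an admissible class in $\pi_{4i-1}(SO(4j))$ whose image in $\pi_{4i-1}(SO)\cong\mathbf Z$ is $d_i$ times a power of $2$.*

PROOF. Put $a=4i-1$ and $b=4j-1$, so that $b$ is odd and $a\le2b-3$. For odd $n\ge3$, the space $SO(n+2)/SO(n)$ is simply connected and has the $\mathbf Z[1/2]$-homology of $S^{2n+1}$. Hence $\pi_a(SO(b))\to\pi_a(SO)$ is onto after inverting $2$. Choose $\alpha\in\pi_a(SO(b))$ with stable class $d_i$ times a power of $2$.

By Adams [1], the odd part of the order of the image of the stable $J$-homomorphism in degree $4i-1$ is that of $d_i$. So $J(\alpha)\in\pi_{a+b}(S^b)$ is stably annihilated by a power of $2$. By Serre [16], for odd $n$ and an odd prime $\ell$, the double suspension on $\pi_q(S^n)$ is an $\ell$-local isomorphism if $q<\ell(n+1)-3$. Since $a+b<3b$, the class $J(\alpha)$ itself is annihilated by a power of $2$. After multiplying $\alpha$ by that power, we may assume that it is trivial in the space of all maps $S^b\to S^b$.

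Odd maps $S^b\to S^b$ are the sections of an $S^b$-bundle over $\mathbf RP^b$. Its monodromy acts trivially on the homotopy groups of the fiber, since $b$ is odd. Let $C$ be the mapping cylinder of $S^b\to\mathbf RP^b$. Up to homotopy, the inclusion of odd maps into all maps is the restriction of sections from $C$ to $S^b$. This is a fibration. The group $\pi_a$ of its fiber has a finite filtration whose quotients are subquotients of the groups $H^q(C,S^b;\pi_{a+q}(S^b))$ (cf. [7]). These are finite $2$-groups, since the covering is a $\mathbf Z[1/2]$-homology equivalence. So a further multiplication by a power of $2$ makes $\alpha$ admissible. □

Let $\Sigma_M$ be Milnor's generator of $bP_{4k}$. A homotopy sphere bounding a parallelizable $4k$-manifold of signature $8n$ equals $n\Sigma_M$ (see [9]). The next lemma is a form of the computation in [5]. We include the argument.

LEMMA 5.2. *Let $i+j=k$, $i<2j$ and $j<2i$. Let $\alpha\in\pi_{4i-1}(SO(4j))$ and $\beta\in\pi_{4j-1}(SO(4i))$ be as in Lemma 5.1. Then $\Theta(\alpha,\beta)=\pm2^rt_it_j\Sigma_M$ for some $r\ge0$.*

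PROOF. Both bundles are fiber homotopy trivial. Hence $W=W(\alpha,\beta)$ is homotopy equivalent, as a manifold with boundary, to the plumbing $W_0$ of the trivial bundles. The latter is $S^{4i}\times S^{4j}$ with an open disc removed. The equivalence $W\to W_0$ has a normal invariant in
$$[W_0,G/O]=\pi_{4i}(G/O)\times\pi_{4j}(G/O).$$
Represent its components by degree one normal maps $A_1\to S^{4i}$ and $A_2\to S^{4j}$ (see [3]).

The stable tangent bundle of $A_1$ is pulled back from the bundle with class $\alpha$. The generator of $\pi_{4i-1}(SO)$ has Pontryagin number $(2i-1)!$, up to sign and a factor $2$. The signature theorem therefore gives, up to sign and a power of $2$,
$$\operatorname{sign}A_1=\frac{2^{2i}(2^{2i-1}-1)B_i}{(2i)!}\,(2i-1)!\,d_i=2^{2i+1}t_i.$$
The same holds for $A_2$, with $j$ in place of $i$.

The product $A_1\times A_2$ with an open disc removed has the same normal invariant over $W_0$ as $W$. Thus the two are normally bordant as manifolds with boundary. The part of this bordism lying over $\partial W_0=S^{4k-1}$ is a bordism from $\Theta(\alpha,\beta)$ to the standard sphere. It is stably parallelizable, because $\pi_{4k-2}(SO)=0$. Making it connected and capping off the standard sphere, we obtain a parallelizable manifold bounded by $\Theta(\alpha,\beta)$. Since $\operatorname{sign}W=0$, additivity shows that its signature is $\pm\operatorname{sign}A_1\cdot\operatorname{sign}A_2$. The lemma follows. □

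PROOF OF THEOREM 2.2. By Lemmas 3.1 and 3.3 and Theorem 2.1, every finite sum of the spheres $2\Theta(\alpha,\beta)$ from Lemma 5.2 has a symmetric embedding of constant width. These sums form a subgroup of the finite cyclic group $bP_{4k}$. By Lemma 5.2 and (2.2), its index is $g_k$ times a power of $2$. It therefore contains the subgroup of order $t_k/g_k$, which proves item 1. Item 2 is proved in the next section. □

## 6. Low dimensions; Bernoulli numbers.

6.1. *The range $k\le18$.* The first values of (2.1), factored into primes, are as follows:
$$t_1=1,\qquad t_2=7,\qquad t_3=31,\qquad t_4=127,\qquad t_5=7\cdot73,$$
$$t_6=23\cdot89\cdot691,\qquad t_7=8191,\qquad t_8=7\cdot31\cdot151\cdot3617,$$
$$t_9=43867\cdot131071,\qquad t_{10}=283\cdot617\cdot524287.$$
Put $i=\lfloor k/2\rfloor$ and $j=k-i$. For $k=2,4,6,7,9$, the product $t_it_j$ is prime to $t_k$. For $8\le k\le18$, $k\ne9$, the products $t_it_j$ and $t_{i-1}t_{j+1}$ both occur in (2.2) and are coprime. In all these cases $g_k=1$. For $k=5$, we have $g_5=7$ and $t_5/g_5=73$. For $k=3$, the range in (2.2) is empty.

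EXAMPLE 6.1. In dimensions $7$, $15$, $19$ and $27$, Theorem 2.2 gives cyclic groups of spheres of constant width of orders $7$, $127$, $73$ and $8191$, respectively.

6.2. *The range $k\ge19$.* With $i,j$ as above, it suffices to show that $t_k>t_it_j$, for then $g_k<t_k$. We first check that
$$d_n\le4^n\qquad\text{for }n\ge9.\tag{6.1}$$
By the von Staudt–Clausen theorem, the denominator of $B_n$ is the product of the primes $\ell$ with $\ell-1$ dividing $2n$, and $d_n$ is at most $4n$ times this product. For $9\le n\le19$, these denominators are
$$798,\ 330,\ 138,\ 2730,\ 6,\ 870,\ 14322,\ 510,\ 6,\ 1919190,\ 6,$$
and (6.1) follows. In general, each such prime is one of $2n+1$, $n+1$, $2n/3+1$, or is at most $n/2+1$. The elementary bound $\prod_{\ell\le x}\ell\le4^{x-1}$ gives
$$d_n\le4n(2n+1)(n+1)(2n/3+1)\,2^n,$$
which is at most $4^n$ for $n\ge20$.

Euler's formula for $B_n$ gives
$$t_n=(2^{2n-1}-1)\,d_n\,(2n-1)!\,\zeta(2n)(2\pi)^{-2n}.$$
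We have $d_k\ge24$, $\zeta(2k)>1$ and $\zeta(2i)\zeta(2j)<2$. Moreover, since $2i-1$ is $k-1$ or $k-2$,
$$\frac{2^{2k-1}-1}{(2^{2i-1}-1)(2^{2j-1}-1)}>2,\qquad\frac{(2k-1)!}{(2i-1)!\,(2j-1)!}=(2k-1)\binom{2k-2}{2i-1}\ge\frac{4^{k-1}}2.$$
Together with (6.1), this yields $t_k/(t_it_j)>3$. The proof of Theorem 2.2 is complete. □

## 7. Applications.

7.1. *Morse perfection.* Following Weiss [18], a closed manifold $\Sigma$ has *Morse perfection* at least $n$ if there is a smooth family of Reeb functions $F_u$ on $\Sigma$, $u\in S^n$, with $F_{-u}=-F_u$. Linear functions show that the standard $m$-sphere has Morse perfection at least $m$. Weiss proved that an element of $bP_{4k}$ of even order has Morse perfection less than $4k-1$.

An almost linear family is a family of the required kind with $n=m$. We therefore obtain the following.

COROLLARY 7.1. *Every sphere in item 1 of Theorem 2.2 has Morse perfection at least its dimension. In particular, this property does not characterize the standard sphere. If $g_k=1$, then an element of $bP_{4k}$ has this property if and only if its order is odd.*

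PROOF OF COROLLARY 2.1. If $g_k=1$, the subgroup in Theorem 2.2 consists of all elements of odd order. Conversely, suppose that $\Sigma\in bP_{4k}$ has a symmetric embedding of constant width. By Theorem 2.1, it carries a width kernel $(\delta,K)$. Since $\Sigma$ is $(4k-2)$-connected, extension over successive hemispheres gives a map $f:S^{4k-1}\to\Sigma$ with $f(-u)=\delta f(u)$, which we may take to be smooth. The functions $K(f(u),\cdot)$ show that $\Sigma$ has Morse perfection at least $4k-1$. By Weiss's theorem, its order is odd. The last assertion follows from $\Theta_7=bP_8\cong\mathbf Z/28$. □

7.2. *Even dimensions.* Odd order does not suffice in even dimensions. Let $V$ be an even-dimensional homotopy sphere of constant width, not necessarily symmetric. The involution $\delta$ constructed at the start of Section 4 has no fixed point, so it has degree $-1$. Hence $V$ has order at most $2$. For example, the two elements of order $3$ in $\Theta_{10}\cong\mathbf Z/6$ have no embedding of constant width in any Euclidean space.
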